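\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cd}{\mathcal{D}}

\begin{document}

\title{Regular quantisations of polynomial rings\\ are factorial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

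\begin{abstract}
We prove an Auslander--Buchsbaum theorem, in every dimension, for the regular
graded algebras that lie in an irreducible flat family with a polynomial ring
or a quantum affine space: each reflexive ideal is generated by a normal
element. Those that satisfy a polynomial identity, among them all Sklyanin
algebras at points of finite order, are therefore unique factorisation rings.
The same method shows that a noncommutative projective space of this kind
determines its coordinate ring up to a twist.
\end{abstract}

\section*{Introduction}

In what follows, $k$ is an algebraically closed field of any characteristic,
and modules are right modules unless we say otherwise.

Following Chatters and Jordan, \cite{ch,cj}, a prime noetherian ring is a
unique factorisation ring (UFR) if each nonzero prime ideal contains a nonzero
prime ideal generated by a normal element. Launois, Lenagan and Rigal,
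\cite{llr}, established unique factorisation for a large class of quantum
algebras, and Launois and Lenagan, \cite{ll}, did so for $O_q(G)$. These proofs
need a generic parameter and a torus action with finitely many invariant primes.
By contrast, a commutative local ring is factorial as soon as it is regular,
\cite{ab}. For regular rings satisfying a polynomial identity (PI), unique
factorisation was investigated by Braun and Hajarnavis, \cite{bh}. It has been
proved for certain modular enveloping algebras, \cite{braun,tange}, and, by Liu
and Wu, \cite{lw}, for Artin--Schelter regular PI algebras of dimension three.

Call a noetherian domain \emph{factorial} if each of its reflexive ideals is
generated by a normal element. One would like to know whether factoriality
survives quantisation for a general reason, with no torus and no restriction on
the parameters. We show that this is so for polynomial rings. Let $A$ be a
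connected graded, noetherian, Auslander regular and Cohen--Macaulay algebra
that lies in an irreducible flat family with a polynomial ring, or with any
quantum affine space. Then $A$ is factorial (Theorem~\ref{main}). If $A$ is PI,
it is a UFR. This covers, for instance, the Sklyanin algebras and the regular
graded Clifford algebras of all dimensions. When the Hilbert series is
$(1-t)^{-d}$, we also show that the category of coherent sheaves on the
noncommutative projective space attached to $A$ determines $A$ up to a twist
(Theorem~\ref{reconstruction}). We do not settle either question for regular
algebras that lie in no such family.

The difficulty is that $A$ may be a very special member of its family, with
many ideals that disappear in the general member. Our main observation is that
a reflexive ideal always survives as a \emph{one-sided module}, after a
modification in codimension four. It can then be carried across the family to
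the quantum affine space, where its Hilbert series is enough to recognise it.

\section{Regular algebras and their deformations}

\subsection{Regular algebras}

Let $A$ be a connected $\mathbb{N}$-graded noetherian algebra over a field; its
generators may have any positive degrees. The \emph{grade} of a finitely
generated module $M$ is $j(M):=\inf\{i\mid \Ext^i_A(M,A)\neq 0\}$, so that
$j(0)=\infty$. We say that $A$ is \emph{regular} of dimension $d$ if it has
global dimension $d$ and if, for every nonzero finitely generated left or right
module $M$,
\begin{itemize}
\item each submodule of $\Ext^i_A(M,A)$ has grade at least $i$ (the Auslander
condition);
\item $j(M)+\mathrm{GKdim}\,M=d$ (the Cohen--Macaulay condition).
\end{itemize}
If $A$ is PI and has finite global dimension, then it is regular and is a finite
module over its centre, \cite{sz}.

For graded modules we write $M(n)_i=M_{n+i}$. Maps preserve degrees, whereas
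$\Hom_A$ and $\Ext_A$ denote graded vector spaces. We set $M^*:=\Hom_A(M,A)$
and denote the Hilbert series of $M$ by $h_M(t)$. The next proposition gathers
known results. See \cite{lev,stafford} for (1), \cite[5.1]{mr} and \cite{maury}
for (2), and \cite[Section 2]{atv} for (3).

\begin{proposition}\label{known}
Let $A$ be regular of dimension $d$.
\begin{enumerate}
\item $A$ is an Artin--Schelter regular domain and a maximal order.
\item A fractional ideal is reflexive on the left if and only if it is
reflexive on the right. Under the product $(IJ)^{**}$, the nonzero reflexive
fractional ideals form a free abelian group. The nonzero reflexive prime ideals
are a basis, and they have height one.
\item A finitely generated graded module $M$ has a finite graded free
resolution, so that $h_M=p_Mh_A$ with $p_M\in\mathbb{Z}[t^{\pm1}]$. If
$M\neq0$, the order of the pole of $h_M$ at $t=1$ is $\mathrm{GKdim}\,M$. Hence
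$p_M=(1-t)^{j(M)}g(t)$ with $g(1)>0$.
\end{enumerate}
\end{proposition}

We need a measure of size that does not refer to a side. A graded vector space
$W$ has \emph{codimension at least $s$} if it is locally finite and bounded
below, and $h_W(t)=O((1-t)^{s-d})$ as $t\to1^-$. This property passes to shifts,
subquotients and extensions. For a finitely generated graded left or right
module, it means that $j(W)\geq s$.

If $M$ is finitely generated, graded and reflexive, then dualising a
presentation of $M^*$ gives an exact sequence
\begin{equation}\label{syzygy}
0\to M\to F\to F'
\end{equation}
with $F$ and $F'$ graded free of finite rank. Therefore
\begin{equation}\label{reflexive}
j(\Ext^i_A(M,A))\geq i+2 \ \mbox{ for } i\geq1, \qquad
\Ext^1_A(C,M)=0 \ \mbox{ when } j(C)\geq2 .
\end{equation}
A finitely generated torsion-free module $M$ embeds in $M^{**}$. The cokernel
has the form $\Ext^2_A(-,A)$, so $j(M^{**}/M)\geq2$.

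\subsection{Modules of rank one}

The rank of a finitely generated graded module $M$ is $p_M(1)$. By a \emph{rank
one module} we always mean a finitely generated, graded, torsion-free module of
rank one. For such a module, define integers $c(M)$ and $\Delta(M)$ by
$$p_M(t)\equiv t^{c(M)}\left(1-\Delta(M)(1-t)^2\right) \pmod{(1-t)^3}.$$
Thus $\Delta$ is unchanged by shifts, vanishes on $A$, and satisfies
\begin{equation}\label{norm}
p_M(t^{-1})p_M(t)\equiv 1-2\Delta(M)(1-t)^2 \pmod{(1-t)^3}.
\end{equation}
It is a normalised second Chern class. On noncommutative planes it is the
invariant used in \cite{dv,ns} to classify rank one modules.

\begin{lemma}\label{rankone}
Let $M$ be a rank one module over a regular algebra $A$.
\begin{enumerate}
\item If $M'\subseteq M$ is graded and $j(M/M')\geq2$, then $M'^{*}=M^*$,
$c(M')=c(M)$ and $\Delta(M')\geq\Delta(M)$. Equality holds if and only if
$j(M/M')\geq3$.
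\item Every nonzero map $M\to A(n)$ is injective. If there is one with
$n=-c(M)$, then $M^{**}\cong A(-c(M))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the definition of grade and
Proposition~\ref{known}(3). A nonzero graded torsion-free module contains a
shift of $A$, and so has positive rank. Hence a nonzero map $M\to A(n)$ has a
kernel of rank zero, which must vanish. If $n=-c(M)$, the polynomial of the
cokernel is $t^{c(M)}-p_M$. This is divisible by $(1-t)^2$, so (1) applies.
\end{proof}

\subsection{Quantisations of polynomial rings}\label{examples}

A \emph{quantum affine space} over a field is the algebra with generators
$x_1,\dots,x_d$ of positive degrees and relations $x_jx_i=q_{ij}x_ix_j$ for
$i<j$, where the $q_{ij}$ are nonzero scalars. It is regular, \cite{lev}.

Let $T$ be an irreducible $k$-variety. A \emph{family} over $T$ is a sheaf
$\ca=\bigoplus_{n\geq0}\ca_n$ of graded $\mathcal{O}_T$-algebras with
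$\ca_0=\mathcal{O}_T$ and each $\ca_n$ coherent. It is \emph{flat at} a point if
the stalks of all the $\ca_n$ at that point are free. A regular $k$-algebra $A$
is a \emph{regular quantisation} if there is a family, flat at two closed points
$t_0$ and $t_1$, whose fibre at $t_0$ is $A$ and whose fibre at $t_1$ is a
quantum affine space. Nothing is assumed about the other fibres. Here are some
examples.

\begin{enumerate}
\item The Sklyanin algebras $Q_d(E,\tau)$, where $E$ is a complex elliptic curve,
$\tau\in E$ and $d\geq3$. They form a family over $E$ whose fibre at $\tau=0$ is
a polynomial ring. By \cite{tv}, each is regular with Hilbert series
$(1-t)^{-d}$, and is PI when $\tau$ has finite order.

\item Graded Clifford algebras, in characteristic different from two. Given
symmetric $d\times d$ matrices $R_1,\dots,R_d$, take generators $x_1,\dots,x_d$
of degree one, central generators $y_1,\dots,y_d$ of degree two, and relations
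$x_ix_j+x_jx_i=\sum_l(R_l)_{ij}y_l$. This is a flat family over an affine space,
and it contains the quantum affine space with all $q_{ij}=-1$. Its members are
PI. They are regular when the quadrics $R_l$ have no common point in
$\mathbb{P}^{d-1}$, \cite{lb}.

\item The algebra of quantum $m\times n$ matrices, for any $q\in k^*$.
\end{enumerate}

Let $V$ be a discrete valuation ring with uniformiser $\pi$. A
\emph{deformation} over $V$ of a regular algebra $\overline B$ is an
$\mathbb{N}$-graded $V$-algebra $B$ such that each $B_n$ is free of finite rank
and $B/\pi B=\overline B$. A \emph{lift} of a graded $\overline B$-module $M$ is
a finitely generated graded $B$-module $N$ without $\pi$-torsion such that
$N/N\pi\cong M$.

\begin{lemma}\label{deformation}
The graded one-sided ideals of $B$ are finitely generated. Every lift of a rank
one module embeds in a shift of $B$.
\end{lemma}

\begin{proof}
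The associated graded ring of $B$ for the $\pi$-adic filtration is the
noetherian ring $\overline B[\pi]$. Given a graded one-sided ideal $L$, choose
finitely many homogeneous elements whose leading terms generate the associated
graded ideal of $L$. The one-sided ideal $L'$ that they generate satisfies
$L_n\subseteq L'_n+\pi^mB_n$ for all $m$ and $n$. Krull's intersection theorem in
$B_n/L'_n$ gives $L=L'$.

Let $N$ be a lift of a rank one module. Dividing by powers of $\pi$ and reducing
modulo $\pi$, we see that nonzero homogeneous elements of $B$ act injectively on
$B$ and on $N$. By the first paragraph, they form a left and right Ore set.
Inverting them, we obtain a nonzero map from $N$ to a shift of the graded
quotient ring. Clearing denominators on the left gives a nonzero map
$f:N\to B(n)$. After dividing by a power of $\pi$, the reduction of $f$ is
nonzero, and so is injective by Lemma~\ref{rankone}(2). Hence $f$ is injective.
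\end{proof}

\begin{lemma}\label{liftmap}
Suppose either that $B$ is a deformation as above and $x=\pi$, or that $B$ is a
quantum affine space and $x=x_d$. Set $\overline B:=B/xB$. Let $N$ be a finitely
generated graded $B$-module on which $x$ acts injectively. If
$\overline N:=N/Nx$ embeds in $\overline B(n)$ with a cokernel of grade at least
three over $\overline B$, then there is a nonzero map $N\to B(n)$.
\end{lemma}

\begin{proof}
A free resolution of $N$ reduces to one of $\overline N$. Hence
$$\Ext^1_B(N,\overline B)=\Ext^1_{\overline B}(\overline N,\overline B)=
\Ext^2_{\overline B}(\overline B(n)/\overline N,\overline B)=0.$$
It follows that $\Ext^1_B(N,B)=x\Ext^1_B(N,B)$. In the first case the homogeneous
components of this module are finitely generated over $V$, and in the second
case it is bounded below. So it vanishes by Nakayama's Lemma. Therefore the map
$N\to\overline N\to\overline B(n)$ lifts to $B(n)$.
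\end{proof}

\begin{proposition}\label{qas}
Let $M$ be a rank one module over a quantum affine space $S$, over any field. If
$\Delta(M)\leq0$, then $M^{**}\cong S(-c(M))$ and $j(M^{**}/M)\geq3$.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. By Lemma~\ref{rankone}(1),
it is enough to show that $M$ is free when it is reflexive. Set $x:=x_d$ and
$\overline S:=S/xS$. In (\ref{syzygy}), the module $F/M$ is torsion-free. So
$\overline M:=M/Mx$ embeds in $F/Fx$ and is torsion-free over $\overline S$.
Reducing a free resolution shows that $p_{\overline M}=p_M$. By induction,
$\overline M$ embeds in $\overline S(-c(M))$ with a cokernel of grade at least
three. Lemma~\ref{liftmap} gives a nonzero map $M\to S(-c(M))$, and
Lemma~\ref{rankone}(2) completes the proof.
\end{proof}

\subsection{Quotient categories}

Let $A$ be regular, let $\Gr A$ be the category of all graded modules, and let
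$\cd$ be its derived category. Fix $s\geq3$. The modules whose finitely generated
graded submodules all have grade at least $s$ form a localising subcategory
$\cc_s$. It contains every graded module of codimension at least $s$. Set
$\cq_s:=\Gr A/\cc_s$.

Given $M\in\Gr A$, take an injective resolution of $M$ in $\cq_s$ and apply the
right adjoint of the quotient functor. This produces a complex $X_M$ of injective
objects of $\Gr A$, in nonnegative cohomological degrees. It comes with a map
$M\to X_M$ whose cone has cohomology in $\cc_s$. By adjunction,
\begin{equation}\label{orthogonal}
\Hom_{\cd}(Z,X_M[i])=0 \quad\mbox{for all $i$, if $Z$ has cohomology in }\cc_s,
\end{equation}
and
\begin{equation}\label{selfext}
\Hom_{\cd}(X_M,X_M[i])=\Hom_{\cd}(M,X_M[i])=\Ext^i_{\cq_s}(M,M).
\end{equation}

\begin{lemma}\label{depth}
Let $Y$ be a bounded below complex such that $\Hom_{\cd}(C,Y[i])=0$ for all $i$
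and all finitely generated $C\in\cc_s$. Let $A\to Y$ be a morphism whose cone has
cohomology in $\cc_s$. Then $H^0(Y)=A$, and $H^i(Y)=0$ for $1\leq i\leq s-2$.
\end{lemma}

\begin{proof}
Let $Z$ be the cone, and suppose that $i$ is minimal with $H^i(Z)\neq0$. For a
nonzero finitely generated graded submodule $C$ of $H^i(Z)$, we have
$$0\neq\Hom_{\cd}(C,Z[i])\cong\Hom_{\cd}(C,A[i+1]).$$
Thus $i+1\geq j(C)\geq s$, and the result follows.
\end{proof}

\begin{lemma}\label{finite}
If $M$ is finitely generated, graded and reflexive, then $H^0(X_M)=M$ and
$H^1(X_M)$ has codimension at least $s$.
\end{lemma}

\begin{proof}
The functors $R^i(N):=H^i(X_N)$ have long exact sequences, and $R^0$ is left
exact. By (\ref{orthogonal}) and Lemma~\ref{depth}, $R^0(A)=A$ and $R^1(A)=0$.
Now (\ref{syzygy}) shows that $R^0(M)=M$, and that $R^1(M)$ is a factor of
$R^0(F/M)\subseteq F'$. So $R^1(M)$ is finitely generated. It also belongs to
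$\cc_s$.
\end{proof}

\section{Regular quantisations are factorial}

The proof has three steps.
\begin{enumerate}
\item We show that a reflexive rank one module $M$ over a regular quantisation
is free if $\Delta(M)\leq0$ and $\Ext^2_{\cq_s}(M,M)=0$ for some $s\geq3$. This
is the only step in which the family is used.
\item We show that a nonzero graded reflexive ideal of any regular algebra
satisfies these two conditions, with $s=4$.
\item We pass from graded ideals to arbitrary ideals by a localisation, in the
manner of Nagata's Lemma. This parallels the passage from torus-invariant primes
to all primes in \cite{ll,llr}.
\end{enumerate}

\subsection{Unobstructed modules with $\Delta\leq0$ are free}

The first result is modelled on Grothendieck's method of extending a sheaf away
from a closed subset of large codimension, \cite{sga2}. The obstruction calculus
in its proof is standard; see \cite{lowen}, for example.

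\begin{proposition}\label{lift}
Let $B$ be a deformation over $V=k[[\pi]]$ of a regular $k$-algebra $A$. Let $M$
be a finitely generated graded reflexive $A$-module such that
$\Ext^2_{\cq_s}(M,M)=0$, where $s\geq3$. Then some graded submodule
$M'\subseteq M$ with $j(M/M')\geq s$ has a lift to $B$.
\end{proposition}

\begin{proof}
We lift the complex $X:=X_M$ rather than the module $M$. Choose a homotopically
projective resolution $(F,\partial)$ of $X$ whose terms $F^i=W^i\otimes_kA$ are
graded free, possibly of infinite rank. By (\ref{selfext}), every chain map
$F\to F[2]$ is null-homotopic.

Set $F_{(m)}^i:=W^i\otimes_kB/\pi^mB$. We construct compatible differentials
$\partial_m$ on the $F_{(m)}$, starting from $\partial_1=\partial$. Lift
$\partial_m$ to graded $B$-linear maps $\partial'$ on $F_{(m+1)}$. Then
$\partial'^2=\pi^mo$ for some $A$-linear $o:F\to F[2]$. This is a chain map
because $\partial'$ commutes with $\partial'^2$. Write $o=\partial u+u\partial$.
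Then $\partial_{m+1}:=\partial'-\pi^mu$ has square zero.

Take the inverse limit separately in each cohomological and internal degree. We
obtain a complex $(\widehat F,\widehat\partial)$ of graded $B$-modules without
$\pi$-torsion such that $\widehat F/\widehat F\pi=F$. Set $N:=H^0(\widehat F)$.
The long exact sequence for multiplication by $\pi$, together with
Lemma~\ref{finite}, identifies $N/N\pi$ with a submodule $M'$ of $H^0(F)=M$.

To find the size of $M'$, fix an internal degree $n$. Split the complex of
vector spaces $F_n$ as
$$F^i_n=H^i\oplus U^i\oplus\partial U^{i-1},$$
where $H^i\cong H^i(X)_n$ consists of cocycles and $\partial$ is injective on
$U^i$. As a $V$-module, $\widehat F^i_n$ is $F^i_n[[\pi]]$. The map
$$H^i[[\pi]]\oplus U^i[[\pi]]\oplus U^{i-1}[[\pi]]\longrightarrow\widehat F^i_n,
\qquad (h,v,v')\longmapsto h+v+\widehat\partial v',$$
is bijective modulo $\pi$. It is therefore bijective, since both sides are
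complete and torsion-free. Thus $U[[\pi]]\oplus\widehat\partial(U[[\pi]])$ is an
acyclic subcomplex of $\widehat F_n$, and the factor complex has terms
$H^i[[\pi]]$. As $H^{-1}=0$, it follows that $N_n$ is the kernel of a $V$-linear
map
$$M_n[[\pi]]\longrightarrow H^1(X)_n[[\pi]].$$
So $N_n$ is free of finite rank, and this rank is at least
$\dim M_n-\dim H^1(X)_n$. Consequently $\dim(M/M')_n\leq\dim H^1(X)_n$ for all
$n$, and Lemma~\ref{finite} gives $j(M/M')\geq s$.

Finally, $M'$ is finitely generated. By Nakayama's Lemma in each degree, lifts of
its homogeneous generators generate $N$.
\end{proof}

\begin{theorem}\label{free}
Let $A$ be a regular quantisation and let $M$ be a reflexive rank one module. If
$\Delta(M)\leq0$ and $\Ext^2_{\cq_s}(M,M)=0$ for some $s\geq3$, then
$M\cong A(-c(M))$.
\end{theorem}

\begin{proof}
Let $\ca$, $T$, $t_0$ and $t_1$ be as in Section~\ref{examples}, and let $S$ be
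the fibre at $t_1$. If $t_0=t_1$, apply Proposition~\ref{qas}. Otherwise the two
points lie on an irreducible curve in $T$. Pulling back to its normalisation, we
may assume that $T$ is a smooth curve. For a field $K\supseteq k(T)$, let $\ca_K$
be the generic fibre with scalars extended to $K$. By flatness, $A$, $S$ and
$\ca_K$ have the same Hilbert series.

First, we move from $t_0$ to the generic point. Let $V\cong k[[\pi]]$ be the
completed local ring at $t_0$, and let $K$ be its field of fractions. The family
gives a deformation $B\subseteq\ca_K$ of $A$ over $V$. By Proposition~\ref{lift},
some $M'\subseteq M$ with $j(M/M')\geq3$ has a lift $L$. By
Lemma~\ref{deformation}, we may shift $M$ and assume that $L$ is a right ideal of
$B$. Set $c:=c(M)$. By Lemma~\ref{rankone}(1), we have $M'^{**}=M$, $c(M')=c$ and
$\Delta(M')\leq0$. The right ideal $LK$ of $\ca_K$ has Hilbert series $h_{M'}$.

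Next, we move to $t_1$. As $LK$ is finitely generated, it equals
$J\otimes_{K_1}K$ for some finitely generated extension $K_1\subseteq K$ of
$k(T)$ and some graded right ideal $J$ of $\ca_{K_1}$. The valuation of $k(T)$ at
$t_1$ extends to a discrete valuation of $K_1$: take the Gauss extension along a
transcendence basis, and then any extension to the finite overfield $K_1$. Let
$V_1$ be its valuation ring and $k_1$ its residue field. The family gives a
deformation $B'\subseteq\ca_{K_1}$ over $V_1$ of the quantum affine space
$S':=S\otimes_kk_1$.

Set $L':=J\cap B'$, which is finitely generated by Lemma~\ref{deformation}. Since
$B'/L'$ has no $V_1$-torsion, the reduction of $L'$ is a right ideal of $S'$ with
Hilbert series $h_{M'}$. It therefore has the same invariants $c$ and $\Delta$ as
$M'$. By Proposition~\ref{qas}, it embeds in $S'(-c)$ with a cokernel of grade at
least three. Lemma~\ref{liftmap} now provides a nonzero map $L'\to B'(-c)$.

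Finally, we return to $t_0$. Extending scalars to $K$ gives a nonzero map
$f:LK\to\ca_K(-c)$. As $L$ is finitely generated, we can multiply $f$ by a power
of $\pi$ so that $f(L)$ lies in $B(-c)$ but not in $\pi B(-c)$. Reduction modulo
$\pi$ yields a nonzero map $M'\to A(-c)$. By Lemma~\ref{rankone}(2),
$M=M'^{**}\cong A(-c)$.
\end{proof}

\subsection{Graded reflexive ideals are principal}

We now make use of the left action of $A$ on an ideal $I$. The groups
$\Ext^i_A(I,I)$ are formed with the right module structure. The depth argument
in the next proof goes back to Auslander and Goldman, \cite{ag}.

\begin{lemma}\label{rigid}
Let $I$ be a nonzero graded reflexive ideal of a regular algebra $A$. Then
$\Hom_A(I,I)=A$ and $\Ext^1_A(I,I)=0$, while $\Ext^i_A(I,I)$ has codimension at
least four for $i\geq2$. Moreover, $\Delta(I)=0$.
\end{lemma}

\begin{proof}
The first equality holds because $A$ is a maximal order. Let $P_\bullet$ be a
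finite graded free resolution of the right module $I$. As
$\Hom_A(P_\bullet,I)=I\otimes_AP_\bullet^*$, there is a spectral sequence
$$\Tor^A_a(I,\Ext^b_A(I,A))\ \Longrightarrow\ \Ext^{b-a}_A(I,I).$$
The term on the left is a subquotient of $P_a\otimes_A\Ext^b_A(I,A)$. By
(\ref{reflexive}), it has codimension at least $b+2$ when $b\geq1$. Hence
$\Ext^i_A(I,I)$ has codimension at least $i+2$ for all $i\geq1$. Taking the Euler
characteristic of $\Hom_A(P_\bullet,I)$ gives
$$p_I(t^{-1})p_I(t)h_A(t)=h_A(t)+O((1-t)^{3-d}),$$
so that $\Delta(I)=0$ by (\ref{norm}).

It remains to show that $E:=\Ext^1_A(I,I)$ vanishes. For this we work with left
modules. Each $\Hom_A(P_i,I)$ is a finite sum of shifts of the reflexive left
module $I$. Write $E=W/U$, where $W$ and $U$ are the cocycles and coboundaries in
$\Hom_A(P_1,I)$. Then $E$ is finitely generated and $j(E)\geq3$. There is an exact
sequence
$$0\to A\to\Hom_A(P_0,I)\to U\to0.$$
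We have $\Ext^2_A(E,A)=0$, and $\Ext^1_A(E,I)=0$ by (\ref{reflexive}). Hence
$\Ext^1_A(E,U)=0$. So the torsion module $E$ is a summand of the torsion-free
module $W$, and $E=0$.
\end{proof}

The group $\Ext^2_A(I,I)$ is not yet known to vanish. However, the obstructions
disappear in the quotient category.

\begin{proposition}\label{unobstructed}
If $I$ is a nonzero graded reflexive ideal of a regular algebra $A$, then
$\Ext^2_{\cq_4}(I,I)=0$.
\end{proposition}

\begin{proof}
Take $s=4$ and set $Y:=\Hom_A(I,X_I)=\RHom_A(I,X_I)$. The left action of $A$ on
$I$ makes $Y$ a bounded below complex of graded right modules. By
(\ref{selfext}), $\Ext^2_{\cq_4}(I,I)=H^2(Y)_0$. So it is enough to check the
hypotheses of Lemma~\ref{depth} for the composite
$$A\longrightarrow\RHom_A(I,I)\longrightarrow Y.$$

Let $C\in\cc_4$ be finitely generated. Using finite free resolutions of $I$, on
the left and on the right respectively, we see that $\Tor^A_a(C,I)$ and
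$\Ext^a_A(I,C)$ are subquotients, as vector spaces, of finite sums of shifts of
$C$. These right modules thus have codimension at least four, and they belong to
$\cc_4$. By (\ref{orthogonal}),
$$\Hom_{\cd}(C,Y[i])=\Hom_{\cd}(C\otimes^{\mathbf L}_AI,X_I[i])=0
\quad\mbox{for all } i.$$

The cone of $A\to\RHom_A(I,I)$ has cohomology in $\cc_4$, by Lemma~\ref{rigid}.
The cone of $\RHom_A(I,I)\to Y$ is $\RHom_A(I,Z)$, where $Z$ is the cone of
$I\to X_I$. Each of its cohomology modules has a finite filtration whose factors
are subquotients of the modules $\Ext^a_A(I,H^b(Z))$. Now $H^b(Z)$ is a directed
union of finitely generated members of $\cc_4$, and $\Ext^a_A(I,-)$ commutes with
direct limits. By the previous paragraph, these modules lie in $\cc_4$. Hence the
cone of the composite has cohomology in $\cc_4$.
\end{proof}

\begin{corollary}\label{graded}
Every graded reflexive ideal of a regular quantisation $A$ is generated by a
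homogeneous normal element.
\end{corollary}

\begin{proof}
Let $I\neq0$ be such an ideal. By Lemma~\ref{rigid},
Proposition~\ref{unobstructed} and Theorem~\ref{free}, $I=aA$ for some
homogeneous $a$. Then $Aa\subseteq aA$, and the two sides have the same Hilbert
series.
\end{proof}

\subsection{All reflexive ideals are principal}

\begin{theorem}\label{main}
Every regular quantisation $A$ is factorial.
\end{theorem}

\begin{proof}
We may assume that $A\neq k$. Consider first a reflexive ideal that contains a
nonzero homogeneous element. By Proposition~\ref{known}(2), it has the form
$(P_1\cdots P_r)^{**}$, where the $P_i$ are reflexive primes that contain it. The
largest graded ideal inside $P_i$ is a nonzero prime. As $P_i$ has height one, it
is graded. So the ideal is graded, and Corollary~\ref{graded} applies to it.

Now let $I$ be any nonzero reflexive ideal. Inverting the nonzero homogeneous
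elements of $A$ gives a skew Laurent ring $Q=D[z^{\pm1};\sigma]$ over a division
ring, and $IQ$ is an ideal of $Q$ by \cite[2.1.16]{mr}. Choose a nonzero
$f\in IQ$ for which the difference between the highest and lowest degrees is
minimal. We may assume that its lowest component is $1$. For each nonzero
homogeneous $u\in Q$, minimality forces $ufu^{-1}-f=0$. Thus $f$ is central, and
the division algorithm gives $IQ=fQ$.

The reflexive fractional ideal $J:=f^{-1}I$ lies in $Q$ and satisfies $JQ=Q$. The
reflexive ideal $A\cap J^*=\{a\in A\mid aJ\subseteq A\}$ contains a nonzero
homogeneous element, namely a common left denominator for generators of $J$. By
the first paragraph, it is generated by a homogeneous normal element $v$. Then
$vJ$ is a reflexive ideal of $A$. It contains a nonzero homogeneous element,
since $vJQ=Q$. So $vJ=wA$ with $w$ normal, and $I$ is generated by the normal
element $fv^{-1}w$.
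\end{proof}

\begin{corollary}\label{ufr}
A regular quantisation $A$ is a noetherian UFR if and only if each of its nonzero
prime ideals contains a nonzero normal element. This holds whenever $A$ is PI. In
particular, the Sklyanin algebras $Q_d(E,\tau)$ with $\tau$ of finite order and
the regular graded Clifford algebras are noetherian UFRs.
\end{corollary}

\begin{proof}
The condition is clearly necessary. Conversely, let $a\neq0$ be a normal element
of a prime ideal $P$. By Proposition~\ref{known}(2) and Theorem~\ref{main},
$aA=p_1\cdots p_rA$, where each $p_i$ is normal and generates a prime ideal. One
of the $p_iA$ lies in $P$. Finally, a nonzero ideal of a prime PI ring contains a
nonzero central element, \cite[13.6.4]{mr}.
\end{proof}

The condition on normal elements cannot be omitted. Take
$A=\mathbb{C}[x,y,z][w;\delta]$ with
$\delta=y^2\partial_x+z^2\partial_y+x^2\partial_z$. Rescaling $\delta$ shows that
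$A$ is a regular quantisation. By comparing the top two coefficients in $w$, one
sees that a normal element $a$ lies in $\mathbb{C}[x,y,z]$ and divides
$\delta(a)$. It is then constant, by a theorem of Jouanolou, \cite{jou}. As $A$
is not simple, it is not a UFR.

In the PI case, the theorem also computes the class group of the centre $Z$. For
a height one prime $\mathfrak p$ of $Z$, the ring $A_{\mathfrak p}$ is a maximal
order over a discrete valuation ring. So it has a unique nonzero prime ideal, and
$\mathfrak pA_{\mathfrak p}$ is a power of this ideal, with exponent
$e_{\mathfrak p}$ say, \cite[Section 18]{reiner}. The group $\Aut_Z(A)$ of
automorphisms fixing $Z$ pointwise is called the ozone group in \cite{cgwz}. The
sequence below is a form of Fr\"ohlich's sequence, \cite[Section 37]{reiner};
factoriality is what identifies its middle term.

\begin{corollary}
For a PI regular quantisation $A$, there is an exact sequence
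$$0\to\Cl(Z)\to\Aut_Z(A)\to\bigoplus_{\mathfrak p}
\mathbb{Z}/e_{\mathfrak p}\mathbb{Z}\to0.$$
In particular, $Z$ is a unique factorisation domain if $\Aut_Z(A)$ is trivial.
\end{corollary}

\begin{proof}
Let $G$ be the group in Proposition~\ref{known}(2), and let $\mathcal N$ be the
group of nonzero $a\in\Frac A$ with $aA=Aa$. By the Skolem--Noether theorem,
$\Aut_Z(A)=\mathcal N/(\Frac Z)^\times$. The map $a\mapsto aA$ from $\mathcal N$
to $G$ has kernel $k^\times$, and it is onto by Theorem~\ref{main}. Thus
$\Aut_Z(A)$ is the factor of $G$ by the principal divisors of $Z$. The divisor
group of $Z$ embeds in $G$ via $\mathfrak p\mapsto(\mathfrak pA)^{**}$, with
cokernel $\bigoplus\mathbb{Z}/e_{\mathfrak p}\mathbb{Z}$. The result follows.
\end{proof}

\section{The category $\qgr A$ determines $A$ up to a twist}

Let $\qgr A$ be the category of finitely generated graded modules modulo those of
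finite dimension. It consists of the noetherian objects of $\cq_d$, and it plays
the role of the category of coherent sheaves on a noncommutative projective
space. Classically, factoriality of the polynomial ring shows that every line
bundle on $\mathbb{P}^{d-1}$ is some $\mathcal O(n)$, and hence that isomorphisms
of projective spaces are linear. Theorem~\ref{free} has a similar consequence.
For $d=3$, compare \cite[Section 11]{sv}.

\begin{theorem}\label{reconstruction}
Let $A$ be a regular quantisation and let $A'$ be any regular $k$-algebra, both
with Hilbert series $(1-t)^{-d}$, where $d\geq3$. If $\Phi:\qgr A'\to\qgr A$ is a
$k$-linear equivalence, then there is an integer $m$ such that
$\Phi(A'(n))\cong A(n+m)$ for all $n$. Consequently, $A'$ is a twist of $A$ in
the sense of Zhang, \cite{zhang}.
\end{theorem}

\begin{proof}
Both categories satisfy Serre duality, \cite[Appendix A]{dv}. That is, there are
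natural isomorphisms
$$\Ext^i(F,G)\cong\Hom_k(\Ext^{d-1-i}(G,\theta F),k),$$
where $\theta$ is the shift by $-d$ composed with the twist by a graded
automorphism. The case $i=d-1$ characterises $\theta F$, so
$\Phi\theta F\cong\theta\Phi F$.

Set $\chi(F,G):=\sum(-1)^i\dim\Ext^i(F,G)$. We have
$\chi(A,A(n))=\binom{n+d-1}{d-1}$ for all $n\in\mathbb{Z}$, by
\cite[Theorem 8.1]{az}. By additivity, $\chi(F,G(n))$ is the polynomial in $n$
that, for large $n$, gives the coefficient of $t^n$ in
$p_F(t^{-1})p_G(t)(1-t)^{-d}$. Its value at $n=ld$ is $\chi(F,\theta^{-l}G)$, for
every $l\in\mathbb{Z}$. It follows that $\Phi$ preserves this polynomial, and
hence preserves
$$p_F(t^{-1})p_G(t) \pmod{(1-t)^d}.$$

Represent $\Phi(A'(n))$ by a module $M$ with no nonzero finite dimensional
submodule. Taking $F=G=A'(n)$ gives $p_M(t^{-1})p_M(t)\equiv1$, so $p_M(1)=1$.
Taking $F=A'(n)$ and $G$ arbitrary then shows that $\Phi$ preserves the grade of
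every nonzero object.

The object $A'(n)$ has no nonzero subobject of positive grade, so $M$ is
torsion-free. Further, if $j(C)\geq2$, then
$$\Ext^1_{\qgr A'}(C,A'(n))=\varinjlim_l\Ext^1_{A'}(C_{\geq l},A'(n))_0=0.$$
So $M\to M^{**}$ splits in $\qgr A$. It is an isomorphism there, because $M^{**}$
is torsion-free. Thus we may assume that $M$ is reflexive. Now $\Delta(M)=0$ by
(\ref{norm}), and
$$\Ext^2_{\cq_d}(M,M)=\Ext^2_{\qgr A'}(A',A')=0$$
by \cite[Theorem 8.1]{az}. Theorem~\ref{free}, with $s=d$, gives $M\cong A(a_n)$
for some integer $a_n$.

We have $\dim A_{a_{n+1}-a_n}=\dim\Hom(A'(n),A'(n+1))=d$, so $a_{n+1}=a_n+1$.
This proves the first claim. After a shift, $\Phi$ therefore induces an
isomorphism between the $\mathbb{Z}$-algebras $\bigoplus_{i,l}A'_{l-i}$ and
$\bigoplus_{i,l}A_{l-i}$. By \cite{sierra}, this means that $A'$ is a twist of
$A$.
\end{proof}

\end{document}
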